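\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\cal C}}
\newcommand{\EE}{{\cal E}}
\newcommand{\MM}{{\cal M}}
\newcommand{\BB}{{\cal B}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of existence and uniqueness of renormalized
solutions to equations with general measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klimsiak showed that the Green potential of a bounded measure is a
renormalized solution of the Poisson equation for a Dirichlet operator,
that the measures produced by truncating it converge narrowly together
with their positive and negative parts, and that a Feller condition
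gives uniqueness. We give a short proof under the same hypotheses. It
rests on writing the truncation as a difference of two excessive
functions which increase with the truncation level.
\end{abstract}

\section{Introduction}
\label{sec1}

Let $E$ be a locally compact separable metric space carrying a Radon
measure $m$ of full support. Let $A$ be the generator of a transient
regular symmetric Dirichlet form $(\EE,D(\EE))$ on $L^2(E;m)$ which has a
Green function $G$. We consider the equation
\begin{equation}
\label{eq1.1}
-Au=\mu,
\end{equation}
where $\mu$ is a bounded signed Borel measure. Write
$\mu=\mu_d+\mu_c$, where $\mu_d$ is smooth (it charges no set of zero
capacity) and $\mu_c$ is carried by a set of zero capacity. Put
$R\mu=\int_EG(\cdot,y)\,\mu(dy)$ and $T_k(u)=(u\wedge k)\vee(-k)$.

Following Klimsiak \cite{K20}, we call a real Borel function $u$ a
\emph{renormalized solution} of (\ref{eq1.1}) if
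\begin{enumerate}
\item[(i)] $T_k(u)$ lies in the extended Dirichlet space $D_e(\EE)$ for
each $k>0$,
\item[(ii)] for each $k>0$ there is a bounded smooth measure $\nu_k$ with
\[
\EE(T_k(u),\eta)=\int_E\eta\,d(\mu_d+\nu_k)
\]
for all bounded quasi-continuous $\eta\in D_e(\EE)$,
\item[(iii)] $\nu_k\to\mu_c$ narrowly, that is against $C_b(E)$, as
$k\to\infty$.
\end{enumerate}
This notion is modelled on one used by Dal Maso, Murat, Orsina and
Prignet \cite{DMOP} for local operators. An earlier variant, due to
Klimsiak and Rozkosz \cite{KR}, has in place of (iii) the condition
\begin{enumerate}
\item[(iii')] $R\nu_k\to R\mu_c$ $m$-a.e.\ as $k\to\infty$ through the
integers.
\end{enumerate}

The main result of \cite{K20} (Corollary 4.7, Theorem 4.9 and Corollary
4.10 there) is the following. The function $R\mu$ is a renormalized
solution, and its measures $\nu_k$ satisfy
\begin{equation}
\label{eq1.2}
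\nu_k^+\to\mu_c^+,\qquad \nu_k^-\to\mu_c^-\qquad\mbox{narrowly}.
\end{equation}
Conversely, a renormalized solution $u$ equals $R\mu$ if the resolvent is
strong Feller, or if it is Feller and $u\in L^1(E;m)$. In these cases
(iii) and (iii') define the same solutions. Our purpose is to give a
simpler proof of this result, which is Theorem \ref{th4.1} below.

The difficulty lies in constructing $\nu_k$ and proving (\ref{eq1.2}).
The argument of \cite{KR,K20} starts from the semimartingale
decomposition of $u(X)$ found in \cite{K16}, where $X$ is the Hunt
process of $\EE$. It obtains $\nu_k$ from the Tanaka--Meyer formula by
taking compensators and their Revuz measures. To separate $\mu_c^+$ from
$\mu_c^-$ it invokes Kato's inequality for measures
\cite[Theorem 6.3]{K16}, and to reach continuous test functions it
approximates them by value functions of optimal stopping problems. The
behaviour of $u$ on the set where it is large was studied further in
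\cite{KR24}, but we know of no other proof of the theorem in this
generality.

Our proof uses none of these tools. With $u_1=R\mu^+$, $u_2=R\mu^-$ and
$u=u_1-u_2$ we have
\begin{equation}
\label{eq1.3}
T_k(u)=u_1\wedge(u_2+k)-u_2\wedge(u_1+k).
\end{equation}
The two terms on the right are excessive, they increase to $u_1$ and
$u_2$, and the $i$-th term agrees with $u_i$ on $\{u_i<k\}$. The signed
problem thus splits into two positive and monotone ones. We apply the
Yosida approximation of $-A$ to each term and take vague limits.
Monotonicity shows that the resulting positive measures tend to $\mu^+$
and $\mu^-$. The agreement on $\{u_i<k\}$ shows that they dominate
$\mu_d^+$ and $\mu_d^-$ up to an error of small mass. These two facts
give (\ref{eq1.2}).

Several ingredients are borrowed. The formula
$u\wedge k=u_1\wedge(u_2+k)-u_2$ behind (\ref{eq1.3}) is the classical
reason why differences of superharmonic functions form a lattice. The
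comparison of two Riesz measures where their potentials touch is also
classical (see \cite{Fu,BP}); we need only an easy case, proved much as
\cite[Lemma 3.5]{K16}. So is the principle that convergence of potentials
forces convergence of measures (see, e.g., \cite{HN}). Lemma \ref{lm3.1}
is Hunt's approximation of excessive functions, and Lemma \ref{lm3.3}
goes back, for Sobolev spaces, to Grun-Rehomme \cite{GR}. The Yosida
approximation was used to bound the energy of $T_k(u)$ in
\cite[Theorem 3.3]{K16}. From \cite{K20} we keep the idea of testing
first against excessive functions and, with a small shortcut, the
uniqueness argument, which was already brief. We prove all these
ingredients in the form needed, so that Theorem \ref{th4.1} depends only
on the textbook facts listed in Section \ref{sec2}.

The other two theorems of \cite{K20} follow quickly. Uniqueness for
semilinear equations is Corollary \ref{cor4.2}, and the local time
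version of (\ref{eq1.2}) is Theorem \ref{th5.1}. Stochastic calculus
appears only in the latter, whose statement requires it.

\section{Notation and standard facts}
\label{sec2}

We write $(f,h)=\int_Efh\,dm$, $\langle\rho,f\rangle=\int_Ef\,d\rho$ and
$\|\rho\|=|\rho|(E)$. The bounded signed Borel measures form the space
$\MM_b(E)$, with positive cone $\MM_b^+(E)$, and $\BB_b(E)$ is the space
of bounded Borel functions. ``A.e.'' refers to $m$, and ``q.e.'' means
outside a set of zero capacity. Since $\mu_c$ is the restriction of $\mu$
to a Borel set, $(\mu^\pm)_d=\mu_d^\pm$ and $(\mu^\pm)_c=\mu_c^\pm$.

By the portmanteau theorem, $\rho_k\to\rho$ narrowly in $\MM_b^+(E)$ if
$\limsup\rho_k(E)\le\rho(E)$ and $\liminf\rho_k(O)\ge\rho(O)$ for all
open $O$. The second condition holds whenever $\rho_k\to\rho$ vaguely,
that is against $C_c(E)$. We record a well-known consequence.

\begin{lemma}
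\label{lm2.1}
Let $\rho_{1,k},\rho_{2,k}\in\MM_b^+(E)$ and $\rho\in\MM_b(E)$. If
$\rho_{1,k}-\rho_{2,k}\to\rho$ narrowly and
$\limsup(\rho_{1,k}+\rho_{2,k})(E)\le\|\rho\|$, then
$\rho_{1,k}\to\rho^+$ and $\rho_{2,k}\to\rho^-$ narrowly.
\end{lemma}

\begin{proof}
If $O$ is open, $\eta\in C_c(E)$ and $|\eta|\le\one_O$, then
$\langle\rho,\eta\rangle\le\liminf(\rho_{1,k}+\rho_{2,k})(O)$. The
supremum of the left side over such $\eta$ is $|\rho|(O)$. Hence
$\rho_{1,k}+\rho_{2,k}\to|\rho|$ narrowly. Now add and subtract.
\end{proof}

\subsection{The Dirichlet form}

Throughout, $(\EE,D(\EE))$ is symmetric, regular and transient, and
$\CC=D(\EE)\cap C_c(E)$. We use the following facts; see
\cite[Sections 1.4, 1.5, 2.1, 2.2]{FOT}.
\begin{enumerate}
\item[(D1)] $(D_e(\EE),\EE)$ is a Hilbert space on which normal
contractions operate, and $D_e(\EE)\cap L^2(E;m)=D(\EE)$. If a bounded
sequence in $D_e(\EE)$ converges a.e., then (by the Banach--Saks theorem)
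the limit lies in $D_e(\EE)$ and is also the weak limit.
\item[(D2)] Each element of $D_e(\EE)$ has a quasi-continuous version,
which is the limit, in norm and q.e., of a sequence from $\CC$.
\item[(D3)] If $K$ is compact and $O\supset K$ is open, there is
$\psi\in\CC$ with $\one_K\le\psi\le\one_O$. If $K$ has zero capacity,
there are $\eta_j\in\CC$ with $\eta_j\ge\one_K$ which tend to $0$ in
$D_e(\EE)$ and a.e.
\end{enumerate}
Since $\CC$ is uniformly dense in $C_c(E)$, condition (ii) determines
$\nu_k$.

\subsection{Excessive functions}

Let $(X,P_x)$ be the Hunt process of $\EE$. Functions vanish at the
cemetery point. Put $R_\alpha f(x)=E_x\int_0^\infty e^{-\alpha t}f(X_t)\,dt$
for $\alpha\ge0$, and $R=R_0$. As in \cite{K20}, we assume that the
transition probabilities are absolutely continuous with respect to $m$.
Then excessive functions are Borel, and $R_\alpha$ has a symmetric
density $r_\alpha$ which is $\alpha$-excessive in each variable
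\cite[Lemma 4.2.4]{FOT}; here $r_0=G$. For a positive measure $\sigma$
let $R_\alpha\sigma=\int_Er_\alpha(\cdot,y)\,\sigma(dy)$. For $f\ge0$ we
have $(R_\alpha\sigma,f)=\langle\sigma,R_\alpha f\rangle$, and
\begin{equation}
\label{eq2.1}
R\sigma=R_\alpha\sigma+\alpha R_\alpha R\sigma,\qquad
R_\alpha\sigma\nearrow R\sigma\quad\mbox{as }\alpha\searrow0 .
\end{equation}
For the next facts see \cite[Chapter II]{BG} and
\cite[Sections 1.3, 1.5, 4.2]{FOT}; for the existence of $g$ see
\cite[Corollary 1.3.6]{O}.
\begin{enumerate}
\item[(P1)] The excessive functions form a convex cone which is stable
under minima and contains $1$ and all $R\sigma$. An excessive function
which is finite a.e.\ is finite q.e.
\item[(P2)] Let $h$ be excessive. Then $nR_nh\nearrow h$, and
$h(X_t)\to h(x)$ as $t\searrow0$, $P_x$-a.s.\ for every $x$. If $V$ is
open and $\tau_V=\inf\{t>0:X_t\notin V\}$, then
$x\mapsto E_xh(X_{\tau_V})$ is excessive.
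\item[(P3)] If $f\in L^2(E;m)$ and $\alpha>0$, then $R_\alpha f\in D(\EE)$
and $\EE(R_\alpha f,w)=(f-\alpha R_\alpha f,w)$ for $w\in D(\EE)$.
\item[(P4)] There is a bounded, strictly positive $g\in L^1(E;m)$ with
$Rg$ bounded. If $|f|\le g$, then $Rf$ is a quasi-continuous element of
$D_e(\EE)$ and $\EE(Rf,w)=(f,w)$ for $w\in D_e(\EE)$.
\end{enumerate}
We fix such a $g$. For $\mu\in\MM_b(E)$ we have
$(R|\mu|,g)=\langle|\mu|,Rg\rangle<\infty$, so $R|\mu|<\infty$ q.e. We put
$R\mu=R\mu^+-R\mu^-$ where $R|\mu|<\infty$, and $R\mu=0$ elsewhere.

\section{Truncation of potentials}
\label{sec3}

For $n\ge1$ and $v$ bounded or excessive, set
\[
L_nv=n(v-nR_nv),
\]
with $L_nv=0$ on $\{v=\infty\}$. If $v$ is excessive, then $L_nv\ge0$.

\begin{lemma}
\label{lm3.1}
\begin{enumerate}
\item[\rm(a)] Let $\sigma\in\MM_b^+(E)$ and let $v\le R\sigma$ be
excessive. On $\{R\sigma<\infty\}$ we have $RL_nv=nR_nv$ and, for
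$\alpha>0$,
\begin{equation}
\label{eq3.1}
0\le nR_nv-R_\alpha L_nv=\alpha R_\alpha(nR_nv)\le R\sigma-R_\alpha\sigma .
\end{equation}
\item[\rm(b)] For each excessive $h$ there are Borel functions $g_j\ge0$
with $Rg_j\nearrow h$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in (\ref{eq3.1}) is the resolvent equation, and the last
inequality follows from $nR_nv\le R\sigma$ and (\ref{eq2.1}). Letting
$\alpha\searrow0$ gives $RL_nv=nR_nv$. For (b), apply (a) to
$h_j=h\wedge jRg$ and $\sigma=jg\cdot m$. With $g_j=L_jh_j$ we get
$Rg_j=jR_jh_j$, which increases to $h$ because $Rg>0$.
\end{proof}

The next proposition will be applied to each term of (\ref{eq1.3}).

\begin{proposition}
\label{prop3.2}
Let $\sigma\in\MM_b^+(E)$ and $U=R\sigma$. Let $(v_k)_{k>0}$ be a
nondecreasing family of excessive functions with $U\wedge k\le v_k\le U$.
Then the measures $\rho_{k,n}=L_nv_k\cdot m$ have mass at most
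$\sigma(E)$. If, for each $k$, $\sigma_k$ is the vague limit of a
subsequence of $(\rho_{k,n})_{n\ge1}$, then
\[
\sigma_k\to\sigma\ \mbox{ narrowly},\qquad
\sigma_k\ge(1-U/k)^+\cdot\sigma .
\]
\end{proposition}

\begin{proof}
Let $h$ be bounded and excessive, and let $Rg_j\nearrow h$. By symmetry
and Lemma \ref{lm3.1}, $\langle\rho_{k,n},h\rangle=\sup_j(nR_nv_k,g_j)$.
The functions $nR_nv_k$ increase in both $k$ and $n$, with supremum $U$.
Therefore
\begin{equation}
\label{eq3.2}
\langle\rho_{k,n},h\rangle\nearrow\sup_j(U,g_j)=\langle\sigma,h\rangle
\qquad\mbox{as }k,n\to\infty .
\end{equation}
Taking $h=1$ gives the bound on the mass.

Let $V,O$ be open sets with $\overline V\subset O$. By the strong Markov
property,
\[
h(x):=E_x\int_0^{\tau_V}g(X_t)\,dt=Rg(x)-E_xRg(X_{\tau_V}),
\]
so $h=h_1-h_2$ with $h_1,h_2$ bounded and excessive. By right continuity
of paths, $h>0$ on $V$ and $h=0$ outside $\overline V$. The function
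$(jh)\wedge1=(jh_1)\wedge(jh_2+1)-jh_2$ is again a difference of bounded
excessive functions, and it is at most $\one_O$. So (\ref{eq3.2}) gives
\[
\liminf_{k,n\to\infty}\rho_{k,n}(O)
\ge\sup_j\langle\sigma,(jh)\wedge1\rangle\ge\sigma(V).
\]
Let $V$ increase to $O$. The portmanteau theorem shows that
$\rho_{k,n}\to\sigma$ narrowly as $k,n\to\infty$ jointly. Hence, for
$\eta\in C_c(E)$,
\[
|\langle\sigma_k-\sigma,\eta\rangle|
\le\sup_{n\ge k}|\langle\rho_{k,n}-\sigma,\eta\rangle|\to0 .
\]
Since $\sigma_k(E)\le\sigma(E)$, the convergence $\sigma_k\to\sigma$ is
narrow.

Finally, $v_k\le U$ with equality on $\{U<k\}$. On this set, therefore,
$L_nv_k\ge L_nU=nR_n\sigma$ by (\ref{eq2.1}). Put $\phi=(1-U/k)^+$, so that
$0\le\phi\le\one_{\{U<k\}}$. For $0\le\eta\in C_c(E)$ we get
\[
\langle\rho_{k,n},\eta\rangle\ge(nR_n\sigma,\phi\eta)
=\langle\sigma,nR_n(\phi\eta)\rangle .
\]
By (P2), $(\phi\eta)(X_t)\to(\phi\eta)(x)$ as $t\searrow0$, $P_x$-a.s.\ for
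every $x$. Thus $nR_n(\phi\eta)\to\phi\eta$ boundedly at every point, and
$\langle\sigma_k,\eta\rangle\ge\langle\sigma,\phi\eta\rangle$.
\end{proof}

Smoothness of $\nu_k$ will come from the following fact.

\begin{lemma}
\label{lm3.3}
Let $w\in D_e(\EE)$ and $\rho\in\MM_b(E)$ satisfy
$\EE(w,\eta)=\langle\rho,\eta\rangle$ for $\eta\in\CC$. Then $\rho$ is
smooth, and the equality holds for all bounded quasi-continuous
$\eta\in D_e(\EE)$.
\end{lemma}

\begin{proof}
Let $K$ be a compact set of zero capacity and $O\supset K$ an open set.
Take $\psi,\eta_j$ from (D3). The functions $\psi\wedge\eta_j\in\CC$ lie
between $\one_K$ and $\one_O$, and by (D1) they tend weakly to $0$. Hence
$\langle\rho,\psi\wedge\eta_j\rangle\to0$, and so
$|\rho(K)|\le|\rho|(O\setminus K)$. Shrinking $O$ gives $\rho(K)=0$. By
the Hahn decomposition and inner regularity, $\rho$ is smooth.

Given $\eta$ with $|\eta|\le M$, take $\xi_j\in\CC$ tending to $\eta$ as
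in (D2). Then $T_M(\xi_j)\in\CC$ tends to $\eta$ boundedly $|\rho|$-a.e.\
and, by (D1), weakly in $D_e(\EE)$. So the equality passes to the limit.
\end{proof}

\section{Existence and uniqueness of renormalized solutions}
\label{sec4}

\subsection{Linear equations}

The hypotheses for uniqueness are those of \cite[Theorem 4.9(ii)]{K20}:
\begin{enumerate}
\item[(F1)] $R_\alpha(\BB_b(E))\subset C_b(E)$;
\item[(F2)] $R_\alpha(C_b(E))\subset C_b(E)$, and the solution considered
lies in $L^1(E;m)$.
\end{enumerate}
By the resolvent equation, each inclusion holds for all $\alpha>0$ once
it holds for one.

\begin{theorem}
\label{th4.1}
Let $\mu\in\MM_b(E)$.
\begin{enumerate}
\item[\rm(a)] $R\mu$ is a renormalized solution of {\rm(\ref{eq1.1})}. Its
measures $\nu_k$ satisfy $\nu_k^\pm\to\mu_c^\pm$, and hence
$|\nu_k|\to|\mu_c|$, narrowly.
\item[\rm(b)] A Borel function $u$ satisfies {\rm(i), (ii), (iii')} if
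and only if $u=R\mu$ a.e.
\item[\rm(c)] If $u$ is a renormalized solution of {\rm(\ref{eq1.1})} and
{\rm(F1)} or {\rm(F2)} holds, then $u=R\mu$ a.e.
\end{enumerate}
In particular, given {\rm(i)} and {\rm(ii)}, condition {\rm(iii')} always
implies {\rm(iii)}, and the converse holds under {\rm(F1)} or {\rm(F2)}.
\end{theorem}

\begin{proof}
(a) Put $\mu_1=\mu^+$, $\mu_2=\mu^-$, $u_i=R\mu_i$, $u=R\mu$ and
\[
v_{1,k}=u_1\wedge(u_2+k),\qquad v_{2,k}=u_2\wedge(u_1+k).
\]
Where $u_1+u_2<\infty$, hence q.e.,
\begin{equation}
\label{eq4.1}
v_{1,k}=u_1-(u-k)^+,\quad v_{2,k}=u_2-(u+k)^-,\quad
T_k(u)=v_{1,k}-v_{2,k}.
\end{equation}
Proposition \ref{prop3.2} applies to $\mu_i$ and $(v_{i,k})_{k>0}$. By the
bound on the mass, for each $k$ there is a sequence of indices $n$ along
which $L_nv_{i,k}\cdot m$ converges vaguely to a measure $\sigma_{i,k}$
for $i=1,2$. Define
\[
\nu_k=\sigma_{1,k}-\sigma_{2,k}-\mu_d .
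\]

\emph{Convergence.} By Proposition \ref{prop3.2}, $\sigma_{i,k}\to\mu_i$
narrowly, so $\nu_k\to\mu_c$ narrowly. The measure
$\theta_{i,k}=(1-u_i/k)^+\cdot(\mu_i)_d$ lies below both $\sigma_{i,k}$ and
$(\mu_i)_d$. Its mass tends to $(\mu_i)_d(E)$, because $u_i<\infty$ q.e.
Consequently,
\[
\|\sigma_{i,k}-(\mu_i)_d\|
\le\sigma_{i,k}(E)+(\mu_i)_d(E)-2\theta_{i,k}(E)\to(\mu_i)_c(E).
\]
Summing over $i$ gives $\limsup\|\nu_k\|\le\|\mu_c\|$. By Lemma
\ref{lm2.1}, $\nu_k^\pm\to\mu_c^\pm$ narrowly.

\emph{The truncated equation.} Fix $k$ and put $w=T_k(u)$. The function
$L_nw$ is bounded and equals $L_nv_{1,k}-L_nv_{2,k}$ a.e., so its $L^1$
norm is at most $\|\mu\|$. In particular it lies in $L^2(E;m)$. By (P3),
$z_n=R_{1/n}L_nw$ belongs to $D(\EE)$ and
\begin{equation}
\label{eq4.2}
\EE(z_n,\eta)=(L_nw,\eta)-\tfrac1n(z_n,\eta),\qquad\eta\in D(\EE).
\end{equation}
Applying (\ref{eq3.1}) to $v_{1,k}$ and $v_{2,k}$, we get a.e.
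\[
|nR_nw-z_n|=\big|\tfrac1nR_{1/n}(nR_nw)\big|
\le k\wedge\big(R|\mu|-R_{1/n}|\mu|\big).
\]
Hence $|z_n|\le2k$, and $z_n\to w$ a.e.\ by (\ref{eq2.1}) and (P2).
Taking $\eta=z_n$ in (\ref{eq4.2}) gives $\EE(z_n,z_n)\le2k\|\mu\|$. By
(D1), $w\in D_e(\EE)$, which is (i), and $z_n\to w$ weakly. Passing to the
limit in (\ref{eq4.2}) along the chosen indices, we obtain
\[
\EE(w,\eta)=\langle\sigma_{1,k}-\sigma_{2,k},\eta\rangle
=\langle\mu_d+\nu_k,\eta\rangle,\qquad\eta\in\CC .
\]
By Lemma \ref{lm3.3}, $\nu_k$ is smooth and (ii) holds.

(b) Suppose that $u$ satisfies (i) and (ii); by (a), this is so if
$u=R\mu$ a.e. By (P4) we may take $\eta=Rf$ in (ii), which gives
\begin{equation}
\label{eq4.3}
(T_k(u),f)=\langle\mu_d+\nu_k,Rf\rangle,\qquad|f|\le g.
\end{equation}
By symmetry this means that
\begin{equation}
\label{eq4.4}
T_k(u)=R\mu_d+R\nu_k\quad\mbox{a.e.}
\end{equation}
Thus $R\nu_k\to u-R\mu_d$ a.e.\ along the integers, and (iii') holds
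exactly when $u=R\mu$ a.e.

(c) Assume (F1). Let $|f|\le g\one_{\{|u|\le N\}}$ for some $N$. Then
$Rf=R_1(f+Rf)\in C_b(E)$. Letting $k\to\infty$ in (\ref{eq4.3}) and using
(iii), we get $(u,f)=\langle\mu,Rf\rangle=(R\mu,f)$. Hence $u=R\mu$ a.e.

Assume (F2). For $f\in C_c(E)$ and $\alpha>0$ we have
$R_\alpha f\in D(\EE)\cap C_b(E)$, and $T_k(u)\in D(\EE)$ by (D1). By (ii)
and (P3),
\[
(T_k(u),f-\alpha R_\alpha f)=\langle\mu_d+\nu_k,R_\alpha f\rangle .
\]
Letting $k\to\infty$ and using symmetry gives
$u-\alpha R_\alpha u=R_\alpha\mu$ a.e., all three terms being integrable.
Since $|\alpha R_\alpha u|\le\alpha R|u|$ and $R|u|<\infty$ a.e., letting
$\alpha\searrow0$ yields $u=R\mu$ a.e.
\end{proof}

\subsection{Semilinear equations}

Let $F:E\times\BR\to\BR$ be measurable. A renormalized solution of
$-Au=F(\cdot,u)+\mu$ is a function $u$ with $F(\cdot,u)\in L^1(E;m)$ which
is a renormalized solution of (\ref{eq1.1}) with datum
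$F(\cdot,u)\cdot m+\mu$. We recover \cite[Theorem 4.13]{K20}.

\begin{corollary}
\label{cor4.2}
Let $F$ be nonincreasing in its second variable. Under {\rm(F1)} or
{\rm(F2)}, any two renormalized solutions $u,u'$ of $-Au=F(\cdot,u)+\mu$
agree a.e.
\end{corollary}

\begin{proof}
Put $w=u-u'$ and $f=F(\cdot,u)-F(\cdot,u')$. Then $fw\le0$, and $w=Rf$
a.e.\ by Theorem \ref{th4.1}(c). The datum $f\cdot m$ is smooth, so by
Theorem \ref{th4.1}(a) the measures $\nu_k$ of $w$ satisfy
$\|\nu_k\|\to0$. For $v\in D_e(\EE)$ and $\varepsilon>0$ the contraction
$T_1$ maps $T_1(v)+\varepsilon(v-T_1(v))$ to $T_1(v)$. Comparing energies
and letting $\varepsilon\searrow0$ gives $\EE(v-T_1(v),T_1(v))\ge0$. With
$v=T_k(w)$, $k\ge1$, we obtain
\[
\EE(T_1(w),T_1(w))\le\EE(T_k(w),T_1(w))\le(f,T_1(w))+\|\nu_k\|
\le\|\nu_k\|\to0 .
\]
Hence $w=0$ a.e.
\end{proof}

\section{Structure of the measures $\nu_k$}
\label{sec5}

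In \cite[Theorem 4.6]{K20} the convergence (\ref{eq1.2}) is also
expressed through local times. We deduce that version from Theorem
\ref{th4.1}. Nothing in this section was used above.

We first recall what is needed for the statement. Assertions about
processes hold under $P_x$ for q.e.\ $x$. The Revuz correspondence
$\gamma\mapsto A^\gamma$ is an additive bijection from positive smooth
measures, not necessarily bounded, onto positive continuous additive
functionals. It satisfies $dA^{f\cdot\gamma}=f(X)\,dA^\gamma$ for bounded
$f\ge0$ and $E_xA^\gamma_\infty=R\gamma(x)$ q.e.\
\cite[Section 5.1]{FOT}, and it extends to differences by linearity. By
\cite[Theorem 3.7]{K16}, for $\rho\in\MM_b(E)$ the function $R\rho$ is
quasi-continuous and
\begin{equation}
\label{eq5.1}
R\rho(X)+A^{\rho_d}\quad\mbox{is a local martingale}.
\end{equation}
Let $u=R\mu$, $Y=u(X)$ and $a\in\BR$, and put $\operatorname{sign}0=-1$. By
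the Tanaka--Meyer formula, the process
\[
|Y_t-a|-|Y_0-a|-\int_0^t\operatorname{sign}(Y_{s-}-a)\,dY_s
\]
is the local time of $Y$ at $a$ plus a sum of nonnegative jumps. In
\cite[Section 2.2]{K20} the positive smooth measure
$\lambda_a=\lambda_a(u)$ is defined by requiring $A^{\lambda_a}$ to be the
compensator of this process.

\begin{theorem}
\label{th5.1}
For $k>0$ the measures $\lambda_k,\lambda_{-k}$ are bounded and
\begin{equation}
\label{eq5.2}
\nu_k=-\one_{\{u>k\}\cup\{u\le-k\}}\cdot\mu_d
+\tfrac12(\lambda_k-\lambda_{-k}).
\end{equation}
Moreover, $\frac12\lambda_k\to\mu_c^+$ and
$\frac12\lambda_{-k}\to\mu_c^-$ narrowly as $k\to\infty$.
\end{theorem}

\begin{proof}
Consider the positive smooth measures
\[
\gamma_{1,k}=\mu_d^+-\one_{\{u>k\}}\cdot\mu_d+\tfrac12\lambda_k,\qquad
\gamma_{2,k}=\mu_d^-+\one_{\{u\le-k\}}\cdot\mu_d+\tfrac12\lambda_{-k}.
\]
By (\ref{eq4.1}), (\ref{eq5.1}), the identity $2y^\pm=|y|\pm y$ and the
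definition of $\lambda_{\pm k}$, the process
$v_{i,k}(X)+A^{\gamma_{i,k}}$ is a local martingale. It is nonnegative,
hence a supermartingale, so $R\gamma_{i,k}\le v_{i,k}\le R\mu_i$ q.e.
Integrating against functions $g_j\ge0$ with $Rg_j\nearrow1$ gives
$\gamma_{i,k}(E)\le\mu_i(E)$. In particular $\lambda_{\pm k}$ are bounded.

By subtraction, $T_k(u)(X)+A^{\gamma_{1,k}-\gamma_{2,k}}$ is a local
martingale. So is $T_k(u)(X)+A^{\mu_d+\nu_k}$, by (\ref{eq5.1}) and
(\ref{eq4.4}), which holds q.e.\ because both sides are quasi-continuous.
A continuous local martingale of finite variation is constant, and thus
$\gamma_{1,k}-\gamma_{2,k}=\mu_d+\nu_k$. This is (\ref{eq5.2}). By Theorem
\ref{th4.1}(a) this measure tends narrowly to $\mu$, so Lemma \ref{lm2.1}
gives $\gamma_{1,k}\to\mu^+$ and $\gamma_{2,k}\to\mu^-$. Since
$|\mu_d|(\{|u|\ge k\})\to0$, the last assertion follows.
\end{proof}

\end{document}
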